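\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\ord}{\operatorname{ord}}

\title[Mori dream semistable Jacobian elliptic surfaces]{Classification of generically Mori dream families of semistable Jacobian elliptic surfaces}
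\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider semistable Jacobian elliptic surfaces over $\PP^1$ with
$\chi=\chi(\OO_X)\ge3$ and reducible fibers $I_{n_1},\ldots,I_{n_s}$.
Laface and Li proved that such a surface is a Mori dream surface if its
Mordell--Weil group is finite and $\sum_in_i\le2\chi+4$. We replace this
bound by a list of five cases, the principal one being
$\sum_i\lfloor n_i/2\rfloor\le\chi+1$. In these cases every surface with
finite Mordell--Weil group is a Mori dream surface. In all other cases
the very general surface is not. No hypothesis on the Mori cone or on
torsion sections is made. For $\sum_in_i\le3\chi+2$ we decide finite
generation for each individual surface with finite Mordell--Weil group,
by an interpolation condition on its Weierstrass coefficients. We also
give a finite necessary and sufficient criterion for all surfaces
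with some $n_i\ge3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Mori dream surfaces are well understood among K3 surfaces and in large
classes of rational surfaces \cite{AHL10,TVV11}. For Jacobian elliptic
surfaces of Kodaira dimension one, sufficient conditions and
counterexamples were found in \cite{LLL26,LL26a,LL26b}. Our main result
determines exactly when the very general member of a family with
prescribed semistable fibers is a Mori dream surface.

We work over $\C$. Let $\pi:X\to\PP^1$ be a relatively minimal semistable
elliptic surface with zero section $S$, fiber class $F$, and
$\chi=\chi(\OO_X)\ge3$. Fix a Weierstrass equation
\[
 y^2=x^3+Ax+B,\qquad A\in H^0(\OO_{\PP^1}(4\chi)),\quad
 B\in H^0(\OO_{\PP^1}(6\chi)).
\]
The reducible fibers lie over points $t_1,\ldots,t_s$ and are cycles
$F_i=T_{i,0}+\cdots+T_{i,n_i-1}$ with $S\cdot T_{i,0}=1$. We assume
$s\ge1$, since $s=0$ is settled by \cite[Theorem 1.5]{LL26b}. Set
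$H=S+\chi F$ and
\[
 N(\pi)=\sum_in_i,\qquad
 \delta(\pi)=\sum_i\frac{\lfloor n_i^2/4\rfloor}{n_i},\qquad
 \nu(\pi)=\sum_i\lfloor n_i/2\rfloor .
\]
Laface and Li attach to the fiber configuration a finite set $\mathcal G$
of classes $G$ with $G\cdot S=0$ and $G\cdot F\ge2$, which are nef when
$\delta(\pi)\le\chi$. They say that $X$ satisfies \emph{nonvanishing
along the zero section} if each $G\in\mathcal G$ has a section $g_G$
that is nonzero on $S$. The next theorem collects
\cite[Theorem 1.1]{LLL26} and \cite[Theorems 1.3 and 1.4]{LL26b}.

\begin{theorem}\label{thm:known}
Let $\MW(\pi)$ be finite.
\begin{enumerate}
\item The curves $S$ and $T_{i,j}$ generate the Mori cone exactly when
$\delta(\pi)\le\chi$.
\item If $\delta(\pi)\le\chi$ and nonvanishing along the zero section
holds, then $\Cox(X)$ is minimally generated by the equations of $S$ and
the $T_{i,j}$, the sections $g_G$, and $\max\{0,2-s\}$ sections of degree $F$.
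\item Both hypotheses of \textup{(2)} hold if $N(\pi)\le2\chi+4$.
\end{enumerate}
\end{theorem}

Beyond this bound, finite generation was known when all $n_i=2$ and
$s\le2\chi+1$ \cite[Theorem 1.6]{LL26b}. It was known to fail for
examples with $\chi=3$ and fibers $I_{11}$ or $I_4+3I_3$
(\cite[Theorem 1.5]{LLL26}, \cite[Theorem 1.7]{LL26a}). It was also known
to fail when $\delta(\pi)\le\chi$, all $n_i$ are even, and
$\nu(\pi)-n_i/2>\chi$ for some $n_i\ge4$ \cite[Theorem 1.4]{LL26a}.

Let $\WW=\WW(\chi;n_1,\ldots,n_s)$ be the possibly reducible variety of
pairs $(A,B)$ defining a semistable surface with the given reducible
fibers. \emph{Very general} means outside a countable union of nowhere
dense Zariski closed subsets.

\begin{theorem}\label{thm:main}
Consider the following conditions.
\begin{enumerate}
\item[(a)] $\nu(\pi)\le\chi+1$.
\item[(b)] $\nu(\pi)=\chi+2$ and every $n_i$ is even.
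\item[(c)] Every $n_i$ equals $2$ and $s\le2\chi+4$.
\item[(d)] Every $n_i$ equals $2$, $s\in\{4\chi,4\chi+1\}$, and $\pi$ has
a section of order two.
\item[(e)] $s=1$, $n_1=9\chi$, and $\pi$ has a section of order three.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item If $\MW(\pi)$ is finite and one of \textup{(a)--(e)} holds, then
$X$ is a Mori dream surface. In cases \textup{(a)} and \textup{(b)},
$X$ satisfies nonvanishing along the zero section and $\Cox(X)$ has the
minimal generators of Theorem~\ref{thm:known}\textup{(2)}.
\item A very general member of $\WW$ has finite Mordell--Weil group. It
is a Mori dream surface if and only if it satisfies one of
\textup{(a)--(e)}.
\end{enumerate}
\end{theorem}

The inequality $N(\pi)\le2\chi+4$ implies (a) or (b), and case (b) is
already in \cite[Theorem 1.4]{LL26a}. Case (a) allows one further
component for each odd fiber and reaches $N(\pi)=3\chi+3$.

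\begin{corollary}\label{cor:sharp}
Let $\chi\ge3$ and $n_1,\ldots,n_s\ge2$ with $\sum_in_i\le4\chi+1$.
There exist surfaces with these invariants and $\MW(\pi)=0$. All of them
are Mori dream surfaces if and only if \textup{(a)}, \textup{(b)} or
\textup{(c)} holds. In particular, a single fiber $I_{2\chi+5}$ shows
that $2\chi+4$ is the best bound in terms of $N(\pi)$ alone, for every
$\chi\ge3$.
\end{corollary}

We next turn to individual surfaces. Neither $A$ nor $B$ vanishes at
$t_i$. Let $\mm_i$ be the maximal ideal at $t_i$, and choose a formal
local section
\[
 \mu_i=\sqrt{-9B/(2A)}
\]
of $\OO_{\PP^1}(\chi)$. The numbers $\pm\mu_i(t_i)$ are the slopes of the
two branches of the nodal Weierstrass cubic over $t_i$.

\begin{definition}[Slope interpolation]\label{def:slope}
The surface $X$ satisfies \emph{slope interpolation} if, for every $i$
with $n_i\ge3$, there is $\phi_i\in H^0(\OO_{\PP^1}(\chi))$ with
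\[
 \phi_i\equiv\mu_i\bmod\mm_i^{\lfloor(n_i-1)/2\rfloor},\qquad
 \phi_i\equiv0\bmod\mm_l^{\lfloor n_l/2\rfloor}\quad(l\ne i).
\]
\end{definition}
The number of conditions on $\phi_i$ is $\nu(\pi)$ for odd $n_i$ and
$\nu(\pi)-1$ for even $n_i$. Slope interpolation therefore holds
automatically in cases (a) and (b).

\begin{theorem}\label{thm:slope}
Assume that $\MW(\pi)$ is finite and $N(\pi)\le3\chi+2$. The following
are equivalent:
\begin{enumerate}
\item $X$ is a Mori dream surface;
\item $X$ satisfies slope interpolation;
\item $X$ satisfies nonvanishing along the zero section.
\end{enumerate}
\end{theorem}

This solves \cite[Problem 1.10]{LL26b} in the stated range. The answer
can depend on the surface and not only on its fibers; see
Example~\ref{ex:special}.

Our last result has no bound on $N(\pi)$. For
$\mathbf j=(j_1,\ldots,j_s)$ with $0\le j_i<n_i$, let $m$ be the least
common multiple of the numbers $n_i/\gcd(n_i,j_i)$. Let $G_{\mathbf j}$
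be the integral combination of $S$ and fiber components having degree
$m$ on each $T_{i,j_i}$, and degree zero on $S$ and the other $T_{i,j}$;
a formula is given in Section~\ref{subsec:divisors}.

\begin{theorem}\label{thm:all}
Assume that some $n_i\ge3$ and that $X$ is not of type \textup{(e)}.
Then $X$ is a Mori dream surface if and only if $\MW(\pi)$ is finite,
$\delta(\pi)\le\chi$, and each $G_{\mathbf j}$ with all $j_i\ge1$ has a
section that is nonzero on $S$. In that case $\MW(\pi)=0$,
$N(\pi)\le4\chi+1$, and slope interpolation holds.
\end{theorem}

Thus, apart from $I_2$ configurations and case (e), the cone hypothesis
of Theorem~\ref{thm:known} is a consequence of finite generation.
Theorem~\ref{thm:all} proves that nonvanishing is necessary for the
extremal classes. We do not settle the following remaining part of
\cite[Problem 1.10]{LL26b}.

\begin{question}
Let $X$ be a Mori dream surface with $\delta(\pi)\le\chi$ and
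$3\chi+3\le N(\pi)\le4\chi+1$. Do the nonextremal classes of
$\mathcal G$ always have sections that are nonzero on $S$?
\end{question}

Section~\ref{sec:prelim} contains the preliminaries and the local
congruence on which both directions of the classification rest.
Section~\ref{sec:nonvanishing} deduces nonvanishing from slope
interpolation. Section~\ref{sec:large} proves
Theorems~\ref{thm:slope} and~\ref{thm:all}. Section~\ref{sec:I2} treats
$I_2$ configurations and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries and the local congruence}\label{sec:prelim}
\subsection{Mori dream surfaces}
A smooth projective surface with $q=0$ is a Mori dream surface exactly
when its nef cone is generated by finitely many semiample classes. Its
Mori cone is then generated by finitely many irreducible curves; see
\cite{HK00} and \cite[Corollary 2.6]{AHL10}. Sections of $\pi$ are
negative curves, so the Mori dream property forces $\MW(\pi)$ to be
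finite.

We use the standard theory of elliptic surfaces as in \cite{SS10}.
Linear and numerical equivalence agree on $X$. If $\MW(\pi)$ is finite,
then $S$, $F$ and the $T_{i,j}$ with $j\ge1$ form a rational basis of
$\Pic(X)$. If in addition $\delta(\pi)<2\chi$, then $\MW(\pi)=0$ and the
basis is integral \cite[Lemma 2.1]{LL26b}.

\begin{lemma}\label{lem:perturb}
Let $Y$ be a smooth Mori dream surface and $V$ a divisor on $Y$.
\begin{enumerate}
\item Let $Q$ be nef with $Q^2=0$. If $V$ is orthogonal to every
irreducible curve orthogonal to $Q$, then $V^2\ge0$.
\item Let $Z$ be a reduced curve with negative definite intersection
matrix. If $V$ is orthogonal to its components, then $\OO_Z(V)$ is torsion.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Testing on finitely many curves shows that $kQ\pm V$ are nef for
$k\gg0$. The sum of their squares is $2V^2$.

(2) Adding an effective divisor supported on $Z$ to a multiple of an
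ample divisor, we obtain a nef divisor $Q$ whose orthogonal curves are
exactly the components of $Z$. As in (1), $kQ+V$ is nef for $k\gg0$. Both
$Q$ and $kQ+V$ are semiample and orthogonal to the components of $Z$, so
their restrictions to $Z$ are torsion.
\end{proof}
Part (1) is closely related to the formula for the Picard number of a
fibered surface with polyhedral effective cone in \cite{FPP26}.

\subsection{Divisors orthogonal to the zero section}\label{subsec:divisors}
For $d\ge2$ put $w_d=x^{d/2}$ if $d$ is even and $w_d=x^{(d-3)/2}y$ if
$d$ is odd. By \cite[Lemma 2.7]{LL26b}, for $m\ge2$ a local section of
$\pi_*\OO_X(mH)$ has a unique expression
\begin{equation}\label{eq:expansion}
 g=c_0w_m+c_1w_{m-1}+\cdots+c_{m-2}w_2+c_m,
 \qquad c_k\in\OO_{\PP^1}(k\chi).
\end{equation}
We put $c_1=0$ if $m=2$. The restriction of $g$ to $S$ is $c_0$, and we
call $g$ \emph{monic} if $c_0=1$. The same lemma gives
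$H^1(X,\OO_X(S+\beta F))=0$ for $\beta\ge0$.

Consider an integral divisor
\begin{equation}\label{eq:G}
 G=mH-\sum_{i}\sum_{j=1}^{n_i-1}b_{i,j}T_{i,j},
 \qquad b_{i,0}=b_{i,n_i}=0.
\end{equation}
It is orthogonal to $S$, and
\[
 G\cdot T_{i,0}=m-b_{i,1}-b_{i,n_i-1},\qquad
 G\cdot T_{i,j}=2b_{i,j}-b_{i,j-1}-b_{i,j+1}\quad(j\ge1).
\]
We call $G$ \emph{fiberwise nef} if these numbers are nonnegative. Each
sequence $(b_{i,j})_j$ is then concave and nonnegative, and the sections
of $G$ are the sections of $mH$ with order at least $b_{i,j}$ along
$T_{i,j}$. With $\beta_i=\max_jb_{i,j}$ we have
\begin{equation}\label{eq:effective}
 G\sim mS+\Bigl(m\chi-\sum_i\beta_i\Bigr)F
 +\sum_i\sum_{j=0}^{n_i-1}(\beta_i-b_{i,j})T_{i,j}.
\end{equation}
Hence a fiberwise nef $G$ with $\sum_i\beta_i\le m\chi$ is nef, whatever
the Mori cone of $X$ may be.

For integers $0\le q_i\le m$ put $p_i=m-q_i$, and let $G_{m,\mathbf q}$
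be the divisor \eqref{eq:G} with
\[
 b_{i,j}=\min\{jp_i,\ (n_i-j)q_i\}.
\]
For one fiber these divisors appear in \cite[Section 5.3]{LL26b}. They
are fiberwise nef, and $\beta_i\le n_ip_iq_i/m$. The class
$G_{\mathbf j}$ is obtained by taking $q_i=mj_i/n_i$.

\subsection{The second coefficient}
Fix a fiber of type $I_n$, $n\ge2$, and drop the index $i$. Let $t$ be a
local parameter on the base and trivialize $\OO_{\PP^1}(1)$. By Hensel's
lemma,
\[
 x^3+Ax+B=\bigl((x-\xi)^2-\epsilon\bigr)(x+2\xi),
 \qquad \xi\in\C[[t]]^*,\quad\epsilon\in t\C[[t]].
\]
Comparing discriminants gives $\ord_t\epsilon=n$. Therefore
\begin{equation}\label{eq:jets}
 A\equiv-3\xi^2,\qquad B\equiv2\xi^3,\qquad \mu^2\equiv3\xi\pmod{t^n}.
\end{equation}
At the singular point of the Weierstrass surface, let
$\omega=\sqrt{x+2\xi}$ be the root with value $\mu(0)$, and put
$U_\pm=y\pm(x-\xi)\omega$. Then $U_+U_-=-\epsilon\omega^2$. After
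multiplying $U_-$ by a unit, the completed local ring is
$\C[[t,U_+,U_-]]/(U_+U_--t^n)$. Its elements are series in the monomials
$t^\alpha U_+^\beta$ and $t^\alpha U_-^\beta$. The resolution is toric,
and the order along $T_j$ is the monomial valuation
\[
 \ord_jt=1,\qquad\ord_jU_+=j,\qquad\ord_jU_-=n-j\qquad(1\le j\le n-1).
\]
Here we fix the sign of $\mu$ to match the cyclic order of the
components; Definition~\ref{def:slope} does not depend on this sign.
Note that $\ord_j(x-\xi)\ge\min\{j,n-j\}$, and that the elliptic
involution $\iota$ exchanges $T_j$ and $T_{n-j}$.

\begin{lemma}\label{lem:congruence}
Let $m=p+q\ge2$ with $p,q\ge0$, and let $1\le a\le n/2$. If a monic local
section $g$ of $mH$ satisfies $\ord_ag\ge ap$ and $\ord_{n-a}g\ge aq$, then
\[
 c_1\equiv(q-p)\mu\pmod{t^a}.
\]
\end{lemma}
\begin{proof}
Over $\Lambda=\C[t]/(t^a)$, the Weierstrass cubic is parametrized by
\[
 x=\theta^2-2\xi,\qquad y=\theta(\theta^2-\mu^2).
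\]
Each $w_d$ becomes a monic polynomial of degree $d$ in $\theta$, even or
odd according to the parity of $d$. Thus $g$ becomes
$\bar g=\theta^m+c_1\theta^{m-1}+\cdots\in\Lambda[\theta]$.

The substitution extends to a homomorphism from the completed local ring
to $\Lambda[[\theta-\mu]]$. It sends $\omega$ to $\theta$, $U_-$ to $0$,
and $U_+$ to $2\theta(\theta^2-\mu^2)$. If $t^\alpha U_+^\beta$ occurs in
$g$ and $\beta<p$, then $\alpha\ge a(p-\beta)\ge a$. Hence
$(\theta-\mu)^p$ divides $\bar g$. Symmetrically, $(\theta+\mu)^q$
divides $\bar g$. These two factors are comaximal because $2\mu$ is a
unit. So $\bar g=(\theta-\mu)^p(\theta+\mu)^q$, and we compare the
coefficients of $\theta^{m-1}$.
\end{proof}

\subsection{The parameter space}
\begin{lemma}\label{lem:W}
Let $\chi\ge2$ and $N=\sum_in_i$.
\begin{enumerate}
\item A very general member of $\WW$ has finite Mordell--Weil group.
\item If $N\le4\chi+1$, then the variety of members of $\WW$ with labeled
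reducible fibers is irreducible. Every choice of distinct points $t_i$
and invertible jets $\xi_i\bmod\mm_i^{n_i}$ is realized by a member.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We argue as is done for $I_{11}$ in \cite{LLL26}. Prescribing the
multiplicities of the roots of $4A^3+27B^2$ imposes at most $N-s$
conditions. Each component of $\WW$ thus has dimension at least
$10\chi+2-N+s$. Isomorphism classes are $\mathrm{GL}_2$-orbits, so the
component has at least $10\chi-\rho_0$ moduli, where $\rho_0=2+N-s$. By
\cite[Theorem 1.1]{Klo07}, the surfaces with nonconstant $j$-invariant
and Picard number at least $r$ form a countable union of subvarieties of
the moduli space of dimension at most $10\chi-r$. Take $r=\rho_0+1$ and
apply the Shioda--Tate formula.

(2) Since $N\le4\chi+1$, the pairs $(A,B)$ with $A\equiv-3\xi_i^2$ and
$B\equiv2\xi_i^3$ modulo $\mm_i^{n_i}$ form an affine bundle over the
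irreducible variety of data $(t_i,\xi_i)$. By \eqref{eq:jets}, the
labeled members of $\WW$ form an open subset of this bundle. To see that
it meets every fiber, fix $A$ and add to $B$ a general form vanishing on
$\sum_in_it_i$. Then $A$ and $B$ are coprime and the discriminant has
order exactly $n_i$ at $t_i$. By Bertini's theorem, the curve
$x^3+Ax+B=0$ is smooth away from the fibers over the $t_i$. So there are
no other reducible fibers.
\end{proof}

\section{Nonvanishing from slope interpolation}\label{sec:nonvanishing}
\subsection{The filtration along the zero section}
\begin{lemma}\label{lem:local}
A fiberwise nef divisor \eqref{eq:G} with $m\ge2$ has a monic section
over a neighborhood of each $t_i$.
\end{lemma}
\begin{proof}
It suffices to show that $R^1\pi_*\OO_X(G-S)$ vanishes at $t_i$. By base
change and duality, we must show that $\OO_{F_i}(S-G)$ has no nonzero
section. This bundle has degree at most one on $T_{i,0}$ and at most zero
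on the other components. If one of the latter degrees is negative, a
section vanishes on the whole chain $F_i-T_{i,0}$, hence at two points of
$T_{i,0}$, hence everywhere. Otherwise the degree on $T_{i,0}$ is
$1-m<0$, and a section vanishes on $T_{i,0}$ and then on the chain.
\end{proof}

Let $G=G_{m,\mathbf q}$ with all $p_i,q_i\ge1$, and let
$\VV_k\subset\pi_*\OO_X(G)$ be the subsheaf defined by
$c_0=\cdots=c_{k-1}=0$. Then
$\VV_{m-1}\cong\OO_{\PP^1}(m\chi-\sum_i\beta_i)$. For $0\le k\le m-2$,
the coefficient $c_k$ gives an identification
\begin{equation}\label{eq:graded}
 \VV_k/\VV_{k+1}=\OO_{\PP^1}(k\chi)\Bigl(-\sum_ir_{i,k}t_i\Bigr)
\end{equation}
with integers $r_{i,k}\ge0$. Lemma~\ref{lem:local} gives $r_{i,0}=0$.
The next lemma refines the estimate in
\cite[proof of Theorem 5.1]{LL26b}.

\begin{lemma}\label{lem:bounds}
For $1\le k\le m-2$ one has $r_{i,k}\le(k+1)n_ip_iq_i/m^2$. Moreover,
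$r_{i,1}\le n_i\min\{p_i,q_i\}/m$ and $r_{i,2}\le2n_i/3$ whenever these
are defined.
\end{lemma}
\begin{proof}
Drop the index $i$. Write $k=k'+k''$ with $0\le k'\le p$ and
$0\le k''\le q$. By Lemma~\ref{lem:local} there is a monic local section
$g'$ of $(m-k)H$ with
$\ord_jg'\ge\min\{j(p-k'),(n-j)(q-k'')\}$ for all $j$. The function
\[
 \tau\longmapsto\min\{\tau p,(n-\tau)q\}
 -\min\{\tau(p-k'),(n-\tau)(q-k'')\}
\]
is nondecreasing for $\tau\le nq/m$ and nonincreasing for $\tau\ge nq/m$.
If $r$ is its maximum over the integers in $[0,n]$, then $t^rg'$ is a
local section of $\VV_k$. Evaluating at $\tau=nq/m$ gives
\[
 r_{i,k}\le r\le\frac nm\max\{k'q,\ k''p\}.
\]
For the first bound take $k'=\lfloor(k+1)p/m\rfloor$, so that
$0\le k''<(k+1)q/m$. For the others assume $p\ge q$, by symmetry. For
$k=1$ take $(k',k'')=(1,0)$. For $k=2$ take $(2,0)$ if $p\ge2q$, and
$(1,1)$ otherwise.
\end{proof}

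\subsection{Construction of monic sections}
In our range $H^1(X,\OO_X(G-S))$ need not vanish. We confine the
obstruction to the coefficient $c_1$, which is controlled by
Lemma~\ref{lem:congruence}.

\begin{theorem}\label{thm:monic}
Assume slope interpolation. Suppose that $N(\pi)\le3\chi+2$, or that all
$n_i=3$ and $s=\chi+1$. Then every fiberwise nef divisor \eqref{eq:G}
with $m\ge2$ has a global monic section.
\end{theorem}
\begin{proof}
\textbf{Step 1. Reductions.}
By concavity, $b_{i,1}$ and $b_{i,n_i-1}$ are both zero or both positive.
We can therefore choose positive integers $p_i\ge b_{i,1}$ and
$q_i\ge b_{i,n_i-1}$ with $p_i+q_i=m$. Concavity also gives
$b_{i,j}\le\min\{jp_i,(n_i-j)q_i\}$. So we may assume
$G=G_{m,\mathbf q}$.

In both cases of the statement $N(\pi)\le4\chi$. Thus
$\sum_i\beta_i\le mN(\pi)/4\le m\chi$ and $H^1(\VV_{m-1})=0$. This
settles $m=2$. If $p_i=q_i$ for all $i$, then $G$ is a multiple of a
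class with $m=2$, and we take a power of its section. From now on let
$m\ge3$ and $p_i\ne q_i$ for some $i$.

\medskip\noindent\textbf{Step 2. Vanishing of $H^1(\VV_2)$.}
For $m=3$ this was just shown. Suppose that $m\ge4$ and
$N(\pi)\le3\chi+2$. Lemma~\ref{lem:bounds} gives
$\sum_ir_{i,2}\le2N(\pi)/3<2\chi+2$. For $3\le k\le m-2$ it gives
\[
 \sum_ir_{i,k}<\frac{(k+1)N(\pi)}4
 \le k\chi+2-\frac{(k-3)(\chi-2)}4\le k\chi+2,
\]
where the first inequality is strict because some $p_i\ne q_i$. Every
quotient \eqref{eq:graded} with $k\ge2$ therefore has degree at least
$-1$, and $H^1(\VV_2)=0$.

\medskip\noindent\textbf{Step 3. The second coefficient.}
Suppose that $H^1(\VV_2)=0$. It is enough to find a global section
$(1,c)$ of the subsheaf
\[
 \VV_0/\VV_2\subset\OO_{\PP^1}\oplus\OO_{\PP^1}(\chi),
\]
embedded by $(c_0,c_1)$. The inclusion is an equality away from the
$t_i$. Put $a_i=\lfloor n_i\min\{p_i,q_i\}/m\rfloor$, so that
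$b_{i,a_i}=a_ip_i$ and $b_{i,n_i-a_i}=a_iq_i$. By
Lemmas~\ref{lem:local} and~\ref{lem:congruence}, the stalk at $t_i$
contains an element $(1,c_1)$ with
$c_1\equiv(q_i-p_i)\mu_i\bmod\mm_i^{a_i}$. By Lemma~\ref{lem:bounds} it
contains $0\oplus\mm_i^{a_i}$. So we only need
\[
 c\equiv(q_i-p_i)\mu_i\bmod\mm_i^{a_i}\qquad\text{for all }i.
\]
We always have $a_i\le\lfloor n_i/2\rfloor$. If $p_i\ne q_i$, then
$a_i\le\lfloor(n_i-1)/2\rfloor$, which is zero for $n_i=2$. Hence
$c=\sum_{n_i\ge3}(q_i-p_i)\phi_i$ is a solution.

\medskip\noindent\textbf{Step 4. The configuration $(\chi+1)I_3$.}
The previous steps cover $m\le3$. For any fiberwise nef $G$ with
$m\ge2$, write $m=3\alpha+2\beta$ with $\alpha\ge0$ and $0\le\beta\le2$.
On each fiber, $b_1\le2b_2$, $b_2\le2b_1$ and $b_1+b_2\le m$. Thus
$b_1,b_2\le\lfloor2m/3\rfloor=2\alpha+\beta$. With
$\gamma=\max\{0,b_1-\alpha-\beta\}\le\alpha$, we obtain the componentwise
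inequality
\[
 (b_1,b_2)\le\beta(1,1)+\gamma(2,1)+(\alpha-\gamma)(1,2).
\]
Since $\alpha$ and $\beta$ do not depend on the fiber, a product of monic
sections of $\beta$ suitable classes of fiber degree two and $\alpha$ of
fiber degree three is a monic section of $G$.
\end{proof}

\begin{corollary}\label{cor:sufficient}
Let $\MW(\pi)$ be finite. Assume \textup{(a)}, or \textup{(b)}, or that
$N(\pi)\le3\chi+2$ and slope interpolation holds. Then
$\delta(\pi)\le\chi$ and $X$ satisfies nonvanishing along the zero section.
\end{corollary}
\begin{proof}
Slope interpolation is automatic in cases (a) and (b). In case (a),
$N(\pi)\le3\nu(\pi)\le3\chi+3$, and $N(\pi)=3\chi+3$ only for
$(\chi+1)I_3$. In case (b), $N(\pi)=2\chi+4\le3\chi+2$. So
Theorem~\ref{thm:monic} always applies, and
$\delta(\pi)\le N(\pi)/4\le\chi$. Hence $\MW(\pi)=0$ and every
$G\in\mathcal G$ has the form \eqref{eq:G}.
\end{proof}

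\section{Surfaces with a fiber having at least three components}\label{sec:large}
\subsection{Two obstructions}
Write $k_l=\lfloor n_l/2\rfloor$. An integer vector $\mathbf a$ is
\emph{admissible at $i$} if $0\le a_l\le k_l$ for all $l$ and
$0<a_i<n_i/2$. Put $|\mathbf a|=\sum_la_l$.

\begin{proposition}\label{prop:obstructions}
Let $X$ be a Mori dream surface and let $\mathbf a$ be admissible at $i$.
\begin{enumerate}
\item If $|\mathbf a|\le2\chi-1$, there is
$\phi\in H^0(\OO_{\PP^1}(\chi))$ with $\phi\equiv\mu_i\bmod\mm_i^{a_i}$
and $\phi\equiv0\bmod\mm_l^{a_l}$ for $l\ne i$.
\item If $2\MW(\pi)=0$, then $|\mathbf a|\le2\chi-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $n=n_i$ and $a=a_i$, and put
\[
 Q=2H-\sum_{l,j}\min\{j,n_l-j,a_l\}T_{l,j},\qquad V=-\sum_jv_jT_{i,j}.
\]
Here $j\mapsto v_j$ interpolates linearly between the values
\[
 v_0=0,\qquad v_a=a(n-2a),\qquad v_{n-a}=-a(n-2a),\qquad v_n=0.
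\]
The divisor $Q$ is fiberwise nef, has degree one on $T_{i,a}$ and
$T_{i,n-a}$, and satisfies $Q^2=4\chi-2|\mathbf a|$. The divisor $V$ is
orthogonal to $S$ and to all vertical curves other than these two.
Moreover, $\iota^*V=-V$ and $V^2<0$.

(1) For $k\gg0$, the divisor $G=kQ+V$ is fiberwise nef and
\[
 \sum_l\beta_l\le k(2\chi-1)+a(n-2a)\le2k\chi.
\]
By \eqref{eq:effective} it is nef, hence semiample. So some multiple
$\ell G$ has a global monic section. Apply Lemma~\ref{lem:congruence} at
$t_i$ with $p=\ell(k+n-2a)$ and $q=\ell(k-n+2a)$, and at each other $t_l$
having $a_l\ge1$ with $p=q=\ell k$. It shows that
$\phi=-c_1/(2\ell(n-2a))$ has the required properties.

(2) Otherwise we may lower the entries, keeping $a_i\ge1$, until
$|\mathbf a|=2\chi$. Then $Q$ is nef by \eqref{eq:effective}, and
$Q^2=0$. Choose forms $r,L$ of degree $2\chi$ with
$r\equiv\xi_l\bmod\mm_l^{a_l}$ for all $l$ and
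$\operatorname{div}L=\sum_la_lt_l$. Both $x-r$ and $L$ are sections of $Q$.

Let $C\ne S$ be an irreducible horizontal curve with $Q\cdot C=0$. For
some $c\in\C$, the member $x-r-cL=0$ of $|Q|$ meets $C$ and therefore
contains it. Its horizontal part is $\iota$-invariant of degree two over
the base. So $C$ is this horizontal part or a section. Since
$2\MW(\pi)=0$, in either case $\iota(C)=C$ and $V\cdot C=0$. Thus $V$ is
orthogonal to every irreducible curve orthogonal to $Q$. This contradicts
Lemma~\ref{lem:perturb}(1).
\end{proof}

\begin{corollary}\label{cor:necessary}
Let $X$ be a Mori dream surface with some $n_i\ge3$ and $2\MW(\pi)=0$.
Then slope interpolation holds, $\delta(\pi)\le\chi$,
$N(\pi)\le4\chi+1$, and $\MW(\pi)=0$.
\end{corollary}
\begin{proof}
For each $i$ with $n_i\ge3$, apply both parts of
Proposition~\ref{prop:obstructions} with $a_i=\lfloor(n_i-1)/2\rfloor$
and $a_l=k_l$ for $l\ne i$. This gives $|\mathbf a|\le2\chi-1$ and slope
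interpolation. As $\phi_i\ne0$, counting its zeros gives
$\nu-k_i\le\chi$, where $\nu=\nu(\pi)$.

Let $o$ be the number of odd $n_i$, so that $N(\pi)=2\nu+o$. The bound
on $|\mathbf a|$ reads $\nu\le2\chi$ if $o=0$, and $\nu\le2\chi-1$ if
$o\ge1$. For $o\le1$ we get $N(\pi)\le4\chi$, hence $\delta(\pi)\le\chi$.

For $o\ge2$, let $k$ be the least $k_i$ with $n_i$ odd. Then $2k\le\nu$,
so $k\le\chi-1$. Each fiber contributes at most $k_l(k+1)/(2k+1)$ to
$\delta(\pi)$. Therefore
\[
 \delta(\pi)\le\frac{(\chi+k)(k+1)}{2k+1}\le\chi.
\]
Also $(o-1)k\le\nu-k\le\chi$, whence $k+o\le\chi+2$ and
\[
 N(\pi)\le2\chi+2k+o\le3\chi+k+2\le4\chi+1.
\]
Finally, $\delta(\pi)\le\chi$ implies $\MW(\pi)=0$.
\end{proof}

\subsection{Torsion of order at least three}
\begin{proposition}\label{prop:torsion}
A Mori dream surface $X$ with some $n_i\ge3$ and $2\MW(\pi)\ne0$ is of
type \textup{(e)}.
\end{proposition}
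\begin{proof}
\textbf{Step 1. The possible groups.}
If $n_i\ge3$, then $\nu(\pi)-k_i\le\chi$. Otherwise we could apply
Proposition~\ref{prop:obstructions}(1) with $a_i=1$ and
$|\mathbf a|=\chi+2\le2\chi-1$, obtaining a nonzero form of degree $\chi$
with $\chi+1$ zeros. If two of the $n_i$ were at least three, we would
get $\nu(\pi)\le2\chi$ and $\delta(\pi)\le2\nu(\pi)/3<2\chi$, so
$\MW(\pi)=0$. Hence we may assume $n=n_1\ge3$, $n_2=\cdots=n_s=2$, and
$s-1\le\chi$.

Distinct torsion sections are disjoint. Suppose that a nonzero section
$P$ meets $T_{1,j}$ and exactly $s_P$ of the curves $T_{l,1}$, $l\ge2$.
The height formula \cite[Section 11]{SS10} gives
\begin{equation}\label{eq:height}
 \frac{j(n-j)}n+\frac{s_P}2=2\chi.
\end{equation}
As $s_P\le\chi$, we have $j\ne0$. So $\MW(\pi)$ embeds in $\Z/n$ and is
cyclic, of order $d\ge3$. For $P\in2\MW(\pi)$ we have $s_P=0$, and
\eqref{eq:height} has at most two solutions $j$. Thus $2\MW(\pi)$ has at
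most three elements, and $d\in\{3,4,6\}$. If $3\mid d$, then
\eqref{eq:height} gives $n=9\chi$; since $n/4>2\chi$, there is no element
of order two, and $d=3$. If $d=4$, it gives $n=8\chi$ and $s_P=\chi=s-1$
for a generator $P$.

\medskip\noindent\textbf{Step 2. Order four does not occur.}
Let the generator $P$ meet $T_{1,2\chi}$. Reading indices modulo $8\chi$, put
\[
 Q=S+P+\sum_{-\chi<j<3\chi}\min\{\chi,\ j+\chi,\ 3\chi-j\}T_{1,j},
 \qquad V=T_{2,1}-T_{3,1}.
\]
The divisor $Q$ has degree one on $T_{1,-\chi}$, on $T_{1,3\chi}$, and on
both components of each $I_2$ fiber. It has degree zero on the other
$T_{1,j}$ and on the four sections. Hence $Q$ is nef and $Q^2=0$. Its
translate by the section of order two has the same intersection numbers,
so the two divisors span a pencil.

On the generic fiber, every member of this pencil is linearly equivalent
to $S+P$. It is therefore invariant under the involution
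$\sigma:z\mapsto P-z$ defined by the group law. So an irreducible
horizontal curve orthogonal to $Q$ is $\sigma$-invariant or a section.
Now $\sigma^*V=T_{2,0}-T_{3,0}\sim-V$, and $V$ is orthogonal to all four
sections and all $T_{1,j}$. Since $V^2=-4$, this contradicts
Lemma~\ref{lem:perturb}(1).

\medskip\noindent\textbf{Step 3. Order three.}
In this case $X$ has an equation $y^2+\alpha xy+\gamma y=x^3$, with
coprime forms $\alpha,\gamma$ of degrees $\chi,3\chi$ and discriminant
$\gamma^3(\alpha^3-27\gamma)$. Each zero of $\gamma$ gives a fiber with
at least three components. Hence $\gamma=u^{3\chi}$ for a linear form $u$
vanishing at $t_1$. We have $-48A=\alpha^4-24\alpha\gamma$, so by
\eqref{eq:jets} the germ $\mu_1$ is a nonzero constant multiple of
$\alpha$ modulo $u^{3\chi}$.

Suppose that $s\ge2$, and apply Proposition~\ref{prop:obstructions}(1)
with $\mathbf a=(\chi+1,1,0,\ldots,0)$. The resulting form $\phi$ is a
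nonzero multiple of $\alpha$ and vanishes at $t_2$. But $t_2$ is a zero
of $\alpha^3-27\gamma$, contradicting coprimality. Thus $s=1$.
\end{proof}

\begin{proposition}\label{prop:e}
If $X$ is of type \textup{(e)} and $\MW(\pi)$ is finite, then $X$ is a
Mori dream surface.
\end{proposition}
\begin{proof}
As in Step 3, $X$ has an equation $y^2+\alpha xy+u^{3\chi}y=x^3$. Let $R$
be the rational elliptic surface $y^2+u_0xy+u_1^3y=x^3$, whose singular
fibers are $I_9+3I_1$. Then $X$ is the minimal resolution of the base
change of $R$ by $(u_0:u_1)=(\alpha:u^\chi)$. Since $s=1$, this base
change is unramified over the $I_1$ fibers. So $X\to R$ is finite except
over the nine nodes of $I_9$.

Near each of these nodes the morphism is toric. It is given by the
resolution of $U_+U_-=t^\chi$, and its exceptional curves correspond to
the rays through $(j,\chi-j)$ with $0<j<\chi$. Let $Y\to R$ be the
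toroidal modification inserting the same rays at each node. Then $Y$ is
projective and $\mathbb Q$-factorial, $X\to Y$ is finite, and
\[
 \rho(Y)=10+9(\chi-1)=9\chi+1=\rho(X).
\]
Pullback therefore identifies the nef cones of $Y$ and $X$. Let $R'\to Y$
be a toroidal resolution. The nef cone of $Y$ is a rational linear
section of that of $R'$, and semiampleness descends to $Y$. So it
suffices to prove that $R'$ is a Mori dream surface.

The surface $R'$ is obtained from $R$ by repeatedly blowing up nodes of
the cycle. The reduced total transform $D$ of $I_9$ is anticanonical, and
its components span the hyperplane orthogonal to the fiber class $f$. A
$(-1)$-curve $E\not\subset D$ meets one component of $D$ once, and
$E\cdot f>0$. Two such curves meeting the same component differ by a
multiple of $f$, and comparing squares shows that they coincide. By the
cone theorem there are thus finitely many $K_{R'}$-negative extremal
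rays. Any other extremal ray has nonpositive degree on $D$. It is either
negative on a component of $D$, and spanned by that component, or
orthogonal to all components, and spanned by $f$. Hence the Mori cone is
rational polyhedral.

Finally, let $L$ be a nef divisor on $R'$. If $L\cdot D=0$, then $L$ is a
multiple of $f$. Otherwise $2L$ is base-point-free, because a nef class
of anticanonical degree at least two on a smooth anticanonical rational
surface is base-point-free \cite[Theorem III.1]{Har97}.
\end{proof}

\subsection{The extremal classes}
The necessity in the next proposition uses Artin's description of the
Picard group of a cycle \cite{Art62}. For isotropic classes this
argument appears in \cite[Section 2.6]{LL26a}.

\begin{proposition}\label{prop:extremal}
Let $\MW(\pi)$ be finite and $\delta(\pi)\le\chi$. Then $X$ is a Mori
dream surface if and only if each $G_{\mathbf j}$ with all $j_i\ge1$ has
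a global monic section.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:known}(1) and duality, the nef cone is generated by
$F$ and the $G_{\mathbf j}$ with $0\le j_i<n_i$. Fix $G=G_{\mathbf j}$.
Let $Z$ be the union of $S$ and the chains $F_i-T_{i,j_i}$ with
$j_i\ne0$. It is a connected tree of smooth rational curves, all
orthogonal to $G$. By \eqref{eq:effective}, $G\sim Z'+\beta F$, where
$Z'$ is effective with support $Z$ and
\[
 \beta=m\Bigl(\chi-\sum_i\frac{j_i(n_i-j_i)}{n_i}\Bigr)\ge0.
\]

Suppose that $X$ is a Mori dream surface and all $j_i\ge1$. Then $m\ge2$,
so $E=Z'-S$ still has support $Z$. Since $G$ is semiample, $\OO_E(G)$ is
torsion. Since $H^1(Z,\Z)=0$, the exponential sequence identifies the
line bundles of multidegree zero on $E$ with the vector space
$H^1(E,\OO_E)$. Hence $\OO_E(G)$ is trivial. A trivializing section lifts
to $X$, because $H^1(X,\OO_X(G-E))=H^1(X,\OO_X(S+\beta F))=0$.

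Conversely, assume that the stated sections exist. For arbitrary
$\mathbf j$, replace its zero entries by ones to get $\mathbf j'$. Some
multiple of $G_{\mathbf j}$ is the sum of $G_{\mathbf j'}$ and
nonidentity fiber components, so it has a monic section. This section
vanishes nowhere on $Z$, since $Z$ is connected and $G$ has degree zero
on its components. As $G\sim Z'+\beta F$, that multiple of $G$ is
base-point-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $X$ is a Mori dream surface, Proposition~\ref{prop:torsion} gives
$2\MW(\pi)=0$. All assertions now follow from
Corollary~\ref{cor:necessary} and Proposition~\ref{prop:extremal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Slope interpolation is vacuous if all $n_i=2$. Otherwise (1) implies (2)
by Theorem~\ref{thm:all}, as $N(\pi)<9\chi$.
Corollary~\ref{cor:sufficient} shows that (2) implies (3), and
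Theorem~\ref{thm:known}(2) shows that (3) implies (1).
\end{proof}

\begin{example}\label{ex:special}
We use a base change of a K3 surface, as in \cite[Section 6]{LLL26}. By
Lemma~\ref{lem:W} and the height formula, there is a semistable elliptic
K3 surface $X_0$ with trivial Mordell--Weil group and a single reducible
fiber, of type $I_6$. Let $h:\PP^1\to\PP^1$ be the cyclic cover of degree
$d\ge3$ branched at the base point of that fiber and at a very general
point. The base change $X$ has $\chi=2d$ and a single reducible fiber
$I_{3\chi}$.

A nonzero section of $X$ would map to a rational multisection of $X_0$
of degree at least two, and $h$ would factor through its normalization.
That normalization would be branched at both branch points of $h$. This
is impossible, since $X_0$ contains only countably many rational curves.
Thus $\MW(\pi)=0$.

On $X_0$, a quadratic form agrees with $\mu$ modulo $\mm^3$. Its pullback
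has degree $\chi$ and agrees with $h^*\mu$ modulo $\mm^{3d}$. By
Theorem~\ref{thm:slope}, $X$ is a Mori dream surface. Yet
$\nu(\pi)=3d\ge\chi+3$, so by Theorem~\ref{thm:main} the very general
surface with the same fibers is not.
\end{example}

\section{Fibers of type \texorpdfstring{$I_2$}{I2} and the classification}\label{sec:I2}
\subsection{The rational quotient}
In this subsection and the next, all $n_i=2$. Put $e=2\chi$, and let
$S_0$ and $f$ be the negative section and the fiber class of $\FF_e$. The
curve $\Gamma:x^3+Ax+B=0$ has class $3(S_0+ef)$ and is disjoint from
$S_0$. Its singularities are nodes $z_1,\ldots,z_s$ lying over
$t_1,\ldots,t_s$. Let $Y$ be the blow-up of $\FF_e$ at these nodes, with
exceptional curves $E_i$. Then $X\to X/\iota=Y$ is a finite double cover.

If $\MW(\pi)$ is finite, then $\rho(X)=s+2=\rho(Y)$. Finite surjective
pullback preserves and detects both nefness and semiampleness. So $X$ is
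then a Mori dream surface if and only if $Y$ is.

The curve $\Gamma$ is reducible exactly when $\pi$ has a section of order
two. In that case we can write $\Gamma$ as $x(x^2+a_2x+a_4)=0$. The
discriminant is $a_4^2(a_2^2-4a_4)$, so $a_4$ is squarefree and exactly
$4\chi$ nodes lie on $x=0$. We number them $z_1,\ldots,z_{4\chi}$. The
strict transform $C_0$ of $x=0$ has $C_0^2=-e$.

\begin{proposition}\label{prop:cd}
If $\MW(\pi)$ is finite and \textup{(c)} or \textup{(d)} holds, then $X$
is a Mori dream surface.
\end{proposition}
\begin{proof}
A smooth rational surface with big anticanonical class is a Mori dream
surface \cite[Theorem 1]{TVV11}. In case (c), the class
\[
 -K_Y-\Bigl(1-\frac2e\Bigr)S_0=\frac{e+2}e(S_0+ef)-\sum_iE_i
\]
has square $e+4+4/e-s>0$ and positive degree on $f$. It is big, and so is
$-K_Y$. In case (d), $-K_Y\sim S_0+C_0+2f-\sum_{i>4\chi}E_i$, where the
sum has at most one term. So $-K_Y$ is the sum of the big class $S_0+f$
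and an effective class.
\end{proof}

\subsection{Moving the nodes}
We need the following form of Severi's classical argument.

\begin{lemma}\label{lem:severi}
Let $\Sigma$ be a set of nodes of $\Gamma$. Suppose that each irreducible
component $\Gamma'$ has fewer than $(2\chi+2)\,\Gamma'\cdot f$ branches
at points of $\Sigma$. Then the curves $x^3+a_2x^2+a_4x+a_6=0$ with $s$
nodes form a smooth family near $\Gamma$, and the positions of the nodes
in $\Sigma$ define a submersion from it to $\FF_e^{\Sigma}$.
\end{lemma}
\begin{proof}
First-order variations $\dot g$ of the equation $g$ form the space
$H^0(\Gamma,\OO_\Gamma(6\chi f))$. A nearby equation has a unique
critical point near $z_i$. The derivative of the critical value is
$\dot g(z_i)$, and that of the critical point is
$-\operatorname{Hess}(g)^{-1}d\dot g(z_i)$. By the implicit function
theorem, it suffices to show that we can prescribe the values of $\dot g$
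at all nodes together with its first derivatives at $\Sigma$.

On the normalization $\widetilde\Gamma$, let $\Delta$ and $\Delta_\Sigma$
be the preimages of all nodes and of $\Sigma$. The obstruction lies in
$H^1$ of $\OO_{\widetilde\Gamma}(6\chi f-\Delta-\Delta_\Sigma)$. By
adjunction this bundle is
$\omega_{\widetilde\Gamma}((2\chi+2)f-\Delta_\Sigma)$. The twist has
positive degree on every component, so $H^1$ vanishes.
\end{proof}

Completing the cube is an automorphism of $\FF_e$ over $\PP^1$. It turns
the curves of the lemma into nearby members of $\WW$. The cross-ratios in
the next proof are periods in the sense of \cite{Loo81}.

\begin{proposition}\label{prop:I2general}
The Mori dream surfaces in $\WW(\chi;2,\ldots,2)$ satisfying neither
\textup{(c)} nor \textup{(d)} lie in a countable union of nowhere dense
closed subsets.
\end{proposition}
\begin{proof}
Let $X$ be such a surface, so that $Y$ is a Mori dream surface. It
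suffices to place $X$ in one of countably many constructible sets with
empty interior in the classical topology.

Suppose first that $\Gamma$ is reducible. Then $s\ge4\chi+2$. The curves
$S_0$, $f-E_{s-1}$, $C_0$, $f-E_s$ form a cycle $Z$ with
self-intersections $-e,-1,-e,-1$. It is negative definite because $e>4$.
The class $E_1-E_2$ is orthogonal to its components. Its image in
$\Pic^0(Z)\cong\C^*$ is a cross-ratio of $t_1,t_2,t_{s-1},t_s$, which is
a root of unity by Lemma~\ref{lem:perturb}(2). Lemma~\ref{lem:severi}
applies to any four nodes of any member of $\WW$. So the locus where four
of the $t_i$ have a given cross-ratio has empty interior.

Suppose next that $\Gamma$ is irreducible. Then $s\ge e+5$. The system
$|S_0+(e+2)f|$ has dimension $e+5$ and self-intersection $e+4$. Thus
$e+5$ distinct points lie on at most one smooth member. Counting
dimensions, general points $z_1,\ldots,z_{e+5}$ lie on a smooth member
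$C$ meeting $S_0$ in two distinct points. If they are very general, the
cross-ratio on $C$ of $z_1,z_2$ and these two points is not a root of
unity. The tuples failing these properties lie in countably many proper
closed subsets of $\FF_e^{e+5}$, each invariant under automorphisms of
$\FF_e$.

The first $e+5$ nodes of $\Gamma$ must form such an exceptional tuple.
Otherwise $S_0$ and the strict transform of $C$, whose square is at most
$-1$, would form a negative definite cycle on which $E_1-E_2$ is not
torsion. This contradicts Lemma~\ref{lem:perturb}(2). On the other hand,
Lemma~\ref{lem:severi} applies to any $e+5$ nodes of an irreducible
$\Gamma$, since $2(2\chi+5)<3(2\chi+2)$. So each exceptional condition
defines a locus with empty interior.
\end{proof}

\subsection{Proof of the classification}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Corollary~\ref{cor:sufficient} and
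Theorem~\ref{thm:known}(2) in cases (a) and (b), from
Proposition~\ref{prop:cd} in cases (c) and (d), and from
Proposition~\ref{prop:e} in case (e).

In view of part (1) and Lemma~\ref{lem:W}(1), it remains to show that the
Mori dream surfaces satisfying none of (a)--(e) lie in a countable union
of nowhere dense closed subsets. If all $n_i=2$, this is
Proposition~\ref{prop:I2general}. Otherwise, by Theorem~\ref{thm:all},
such a surface has $N(\pi)\le4\chi+1$ and satisfies slope interpolation.
Since (a) and (b) fail, there is an index $i$ with $n_i\ge3$ and
\[
 \lfloor(n_i-1)/2\rfloor+\nu(\pi)-k_i\ge\chi+2.
\]
The forms of degree $\chi$ vanishing on $\sum_{l\ne i}k_lt_l$ form a
space of dimension
\[
 \max\{0,\chi+1-\nu(\pi)+k_i\}<\lfloor(n_i-1)/2\rfloor.
\]
Slope interpolation therefore confines the jet of $\mu_i$ to a proper
linear subspace. By \eqref{eq:jets} and Lemma~\ref{lem:W}(2), it holds
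only inside a proper closed subset of the irreducible variety $\WW$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
By Lemma~\ref{lem:W}, $\WW$ is nonempty and its very general member has
finite Mordell--Weil group. This group is trivial, since
$\delta(\pi)\le(4\chi+1)/4<2\chi$. Cases (d) and (e) are thereby
excluded, and Theorem~\ref{thm:main} gives the equivalence. A single
fiber $I_{2\chi+5}$ is odd with $\nu(\pi)=\chi+2$, so it satisfies none
of (a), (b), (c).
\end{proof}

\begin{thebibliography}{LLL26}
\bibitem[AHL10]{AHL10} M. Artebani, J. Hausen and A. Laface,
\emph{On Cox rings of K3 surfaces}, Compos. Math. \textbf{146} (2010), 964--998.
\bibitem[Art62]{Art62} M. Artin, \emph{Some numerical criteria for
contractability of curves on algebraic surfaces}, Amer. J. Math.
\textbf{84} (1962), 485--496.
\bibitem[FPP26]{FPP26} F. Fallucca, R. Pignatelli and F. Polizzi,
\emph{The Picard number of fibred Mori dream surfaces}, arXiv:2608.29485.
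\bibitem[Har97]{Har97} B. Harbourne, \emph{Anticanonical rational surfaces},
Trans. Amer. Math. Soc. \textbf{349} (1997), 1191--1208.
\bibitem[HK00]{HK00} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT},
Michigan Math. J. \textbf{48} (2000), 331--348.
\bibitem[Klo07]{Klo07} R. Kloosterman, \emph{Higher Noether--Lefschetz loci
of elliptic surfaces}, J. Differential Geom. \textbf{76} (2007), 293--316.
\bibitem[LL26a]{LL26a} A. Laface and S. Li, \emph{Semiampleness on Jacobian
elliptic surfaces of Kodaira dimension one}, arXiv:2609.23306.
\bibitem[LL26b]{LL26b} A. Laface and S. Li, \emph{Cox rings of Jacobian
elliptic surfaces of Kodaira dimension one}, arXiv:2611.24570.
\bibitem[LLL26]{LLL26} A. Laface, S. Li and J. Liu, \emph{Mori dream Jacobian
elliptic surfaces of Kodaira dimension one}, arXiv:2608.09002.
\bibitem[Loo81]{Loo81} E. Looijenga, \emph{Rational surfaces with an
anticanonical cycle}, Ann. of Math. (2) \textbf{114} (1981), 267--322.
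\bibitem[SS10]{SS10} M. Sch\"utt and T. Shioda, \emph{Elliptic surfaces},
Adv. Stud. Pure Math. \textbf{60} (2010), 51--160.
\bibitem[TVV11]{TVV11} D. Testa, A. V\'arilly-Alvarado and M. Velasco,
\emph{Big rational surfaces}, Math. Ann. \textbf{351} (2011), 95--107.
\end{thebibliography}
\end{document}
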